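\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\lip}{\mathrm{lip}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\title{A first-order proof of the improved gradient and transport estimates for super-Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Kopfer's characterization of super-Ricci flows by the $L^1$-gradient estimate, by the $L^p$-transport estimates for all $p\in[1,\infty]$, and by contracting couplings of Brownian motions. The $L^1$-gradient estimate is obtained directly from the $L^2$-gradient estimate by a telescoping sum. No Bochner inequality or second-order calculus is used, and the assumption that the metric is continuously differentiable in time is removed.
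\end{abstract}

\section{Introduction and statement of the main results}

On a metric measure space, lower Ricci bounds can be read off from the heat flow. If $(X,d,m)$ is an RCD$(K,\infty)$-space, its heat semigroup and its carr\'e du champ $\Gamma$ satisfy
\[
\Gamma(P_tu)\le e^{-2Kt}P_t\Gamma(u),
\]
see \cite{agsmet}. This inequality improves itself to $\sqrt{\Gamma(P_tu)}\le e^{-Kt}P_t\sqrt{\Gamma(u)}$. The phenomenon was discovered by Bakry \cite{bakry} and established for RCD-spaces by Savar\'e \cite{savare}. It leads to contraction in every Kantorovich distance \cite{kuwada} and to couplings of Brownian motions which contract path by path \cite{renesse,sturmcoup}.

For time-dependent spaces $(X,d_t,m_t)_{t\in I}$, $I=(0,T)$, the role of nonnegative Ricci curvature is played by Sturm's super-Ricci flows \cite{sturm2015}. Kopfer and Sturm \cite{KS} constructed the heat propagator $P_{t,s}$ and its dual $\hat P_{t,s}$. They characterized super-Ricci flows by the $L^2$-gradient estimate
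\begin{equation}\label{G}
\Gamma_t(P_{t,s}u)\le P_{t,s}(\Gamma_s(u)),
\end{equation}
and also by the $L^2$-transport estimate
\begin{equation}\label{W2}
W_{2,s}(\hat P_{t,s}\mu,\hat P_{t,s}\nu)\le W_{2,t}(\mu,\nu).
\end{equation}
The self-improvement of these estimates is the main result of Kopfer \cite[Theorems 1.2 and 4.3]{Ko}. We prove it in the following form, where $\F$ is the domain of the Cheeger energy.

\begin{thm}\label{main}
Let $(X,d_t,m_t)_{t\in I}$ be a family of RCD$(K,N)$-spaces as in Section \ref{sec:prelim}. Each of the following properties is equivalent to its being a super-Ricci flow.
\begin{enumerate}
\item[i)] For all $s\le t$ in $I$, $\alpha\in[1/2,1]$ and $u\in\F$,
\[
(\Gamma_t(P_{t,s}u))^\alpha\le P_{t,s}(\Gamma_s(u)^\alpha)\quad m\text{-a.e.}
\]
\item[ii)] For all $s\le t$ in $I$, $p\in[1,\infty]$ and $\mu,\nu\in\mathcal P(X)$,
\[
W_{p,s}(\hat P_{t,s}\mu,\hat P_{t,s}\nu)\le W_{p,t}(\mu,\nu).
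\]
\item[iii)] For all $t\in I$ and $x,y\in X$, the backward Brownian motions with $B^1_t=x$ and $B^2_t=y$ can be coupled so that almost surely
\[
d_s(B^1_s,B^2_s)\le d_t(x,y)\quad\text{for all }s\le t.
\]
\end{enumerate}
In this case $(B^1_t,B^2_t)$ may be given any joint law, and the coupling may be chosen so that $s\mapsto d_s(B^1_s,B^2_s)$ is almost surely nondecreasing.
\end{thm}

The difficulty lies in the step from \eqref{G} to i). In \cite{Ko} this step begins with a dynamic Bochner inequality at each fixed time. The operator $\Gamma_2$ is then realized as a measure by the theory of quasi-regular Dirichlet forms. A chain rule for this measure gives a bound on the Hessian, which is finally integrated along the flow. We replace all of these steps by a direct proof of the following statement.

\begin{thm}\label{weighted}
Suppose that \eqref{G} holds for all $s\le t$ and $u\in\F$. Then for all $\sigma<\tau$ in $I$ and all $u,\varphi\in\Lip_b(X)$ with $\inf\varphi>0$,
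\begin{equation}\label{eq:weighted}
\frac{\Gamma_\tau(P_{\tau,\sigma}u)}{P_{\tau,\sigma}\varphi}\le P_{\tau,\sigma}\Big(\frac{\Gamma_\sigma(u)}{\varphi}\Big)\quad m\text{-a.e.}
\end{equation}
\end{thm}

Letting $\varphi$ approach $\sqrt{\Gamma_\sigma(u)}$ gives the $L^1$-gradient estimate. To prove Theorem \ref{weighted} we apply \eqref{G}, over a short interval $[s,t]$, to one quadratic polynomial in the heat flows of $u$ and $\varphi$. This gives \eqref{eq:weighted} on that interval up to an error $C(t-s)^{1/4}(P_{t,s}\Lambda_s-\Lambda_t)$, where $\Lambda$ is a fixed bounded function on space-time. Along a partition the errors telescope, so their sum tends to zero with the mesh.

The function $\Gamma_t(u)$ is never differentiated, in space or in time. We can therefore drop the two additional hypotheses of \cite[Theorem 4.3]{Ko}: that $t\mapsto\log d_t(x,y)$ is $\mathcal C^1$, and that its derivative has a limit as $y\to x$ which is continuous in $t$. These can fail in very simple cases.

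\begin{example*}
On the two-dimensional torus let $g_t=dx_1^2+\lambda(t)\,dx_2^2$, with $\lambda\ge1$ Lipschitz and increasing. Partial derivatives commute with $P_{t,s}$, so \eqref{G} holds. The first hypothesis fails unless $\lambda$ is $\mathcal C^1$, and the second fails wherever $\lambda'\ne0$.
\end{example*}

We add some comments on related work and on what we borrow. For smooth flows, the characterization by \eqref{W2} is due to McCann and Topping \cite{mccann}, and the pathwise contraction to Arnaudon, Coulibaly and Thalmaier \cite{act}. The nonsmooth proofs of self-improvement known to us, including the recent static one by Picerni \cite{picerni}, follow Savar\'e and use a measure-valued $\Gamma_2$.

Testing with a quadratic polynomial whose coefficients are frozen at the point under consideration is Bakry's idea \cite{bakry,savare}. What is new here is to carry it out over a time step of positive length, with a telescoping error. Our tools for this are the local Poincar\'e inequalities, see \cite[Section 4.7]{BGLbook} and, for time-dependent spaces, \cite{KS2}. The case $\varphi=u$ of \eqref{eq:weighted} is noted in \cite{KS2} as a consequence of the $L^1$-gradient estimate.

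The other implications use known ideas. The step from i) to the transport estimate is a case of Kuwada's duality \cite{kuwada}, which we prove by enlarging sets, in the spirit of \cite{BGL}. Brownian motion is constructed as in \cite{Ko}. The coupling starts from the Markov chains of \cite{renesse,sturmcoup,Ko}, and compactness on path space shortens the passage to the limit. The pointwise Bochner inequality \cite[Theorem 1.3]{Ko} is neither used nor reproved.

Section \ref{sec:prelim} lists the facts we quote. Section \ref{sec:brownian} constructs Brownian motions and couples them under an $L^\infty$-transport estimate. Section \ref{sec:char} contains the proofs of Theorems \ref{weighted} and \ref{main}.

\section{Preliminaries}\label{sec:prelim}

We work in the setting of \cite[Section 2]{Ko}. For each $t\in I=(0,T)$, the space $(X,d_t,m_t)$ is a geodesic Polish RCD$(K,N)$-space, with finite $K,N$ independent of $t$. We have $m_t=e^{-f_t}m$, where $m$ is a finite measure of full support and $f$ is bounded. For some constant $L$,
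\[
|f_t(x)-f_s(y)|\le L|t-s|+Ld_t(x,y),\qquad \Big|\log\frac{d_t(x,y)}{d_s(x,y)}\Big|\le L|t-s|.
\]
The spaces $L^p=L^p(X,m)$, the space $\Lip_b(X)$ of bounded Lipschitz functions and the Sobolev space $\F$ are then independent of $t$, up to equivalence of norms. For $p\in[1,\infty]$, $W_{p,t}(\mu,\nu)$ is the infimum of $\|d_t\|_{L^p(\pi)}$ over all couplings $\pi$ of $\mu,\nu\in\mathcal P(X)$.

We use the following first-order calculus \cite{agscalc,agsmet}. The space $\F$ is a separable Hilbert space in which $\Lip_b(X)$ is dense. The squared minimal relaxed gradient $\Gamma_t(u)=\Gamma_t(u,u)$ comes from a continuous symmetric bilinear map $\Gamma_t\colon\F\times\F\to L^1$, which obeys the Leibniz rule on the algebra $\F\cap L^\infty$. For $u\in\Lip_b(X)$ we have $\sqrt{\Gamma_t(u)}\le\lip_tu$ a.e., where
\[
\lip_tu(x)=\limsup_{y\to x}\frac{|u(y)-u(x)|}{d_t(x,y)}.
\]
Conversely, by \cite[Proposition 3.11]{agsbe}, for $u\in\F\cap\mathcal C_b(X)$ and $g\in\mathcal C_b(X)$,
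\begin{equation}\label{StoL}
\sqrt{\Gamma_t(u)}\le g\ \text{ a.e.}\quad\Longrightarrow\quad u\in\Lip_b(X)\ \text{ and }\ \lip_tu\le g\ \text{ everywhere.}
\end{equation}

\subsubsection*{The heat equation}

The following facts are from \cite[Sections 2 and 3]{KS}. For $u\in L^2$, the weak solution of $\partial_tu_t=\Delta_tu_t$ with $u_s=u$ is
\[
P_{t,s}u(x)=\int u(y)\,p_{t,s}(x,dy),
\]
where $p_{t,s}(x,dy)=p_{t,s}(x,y)\,m_s(dy)$, $s<t$, is a Markov kernel. We put $P_{t,t}=\mathrm{id}$. The operators $P_{t,s}$ are bounded on each $L^p$, preserve $\mathcal C_b(X)$, and satisfy $P_{t,s}=P_{t,r}P_{r,s}$ for $s\le r\le t$. The dual flow is $\hat P_{t,s}\mu=\int p_{t,s}(x,\cdot)\,d\mu(x)$.

For bounded $v,w$ we write
\[
\Cov_{t,s}(v,w)=P_{t,s}(vw)-P_{t,s}v\,P_{t,s}w,\qquad \Var_{t,s}(v)=\Cov_{t,s}(v,v).
\]
For $v,w\in\F\cap L^\infty$, Duhamel's formula for a product of two solutions reads
\begin{equation}\label{cov}
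\Cov_{t,s}(v,w)=2\int_s^tP_{t,r}\big(\Gamma_r(P_{r,s}v,P_{r,s}w)\big)\,dr .
\end{equation}
See the proof of \cite[Theorem 2.1]{KS2} for $v=w$, and polarize.

For the continuity of Brownian paths, and only there, we use the Gaussian upper bound \cite{lierl}
\begin{equation}\label{gauss}
p_{t,s}(x,y)\le\frac{C}{\mathrm{vol}_t(x,\sqrt{t-s})}\exp\Big(-\frac{d_t(x,y)^2}{C(t-s)}\Big),
\end{equation}
where $\mathrm{vol}_t(x,r)$ is the $m_t$-measure of the $d_t$-ball of radius $r$ about $x$. By the Bishop--Gromov inequality \cite[Theorem 2.3]{sturm2006}, $\mathrm{vol}_t(x,kr)\le e^{Ck}\,\mathrm{vol}_t(x,r)$ for $k\ge1$ and $r\le\sqrt T$.

\subsubsection*{Super-Ricci flows}

As in \cite{Ko}, we base the definition on \cite[Theorem 1.7]{KS}, by which the two conditions below are equivalent to each other and to the dynamic convexity of the entropy introduced in \cite{sturm2015}.

\begin{Def}\label{def:srf}
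The family $(X,d_t,m_t)_{t\in I}$ is a \emph{super-Ricci flow} if \eqref{G} holds a.e.\ for all $s\le t$ and $u\in\F$, or equivalently if \eqref{W2} holds for all $s\le t$ and $\mu,\nu\in\mathcal P(X)$.
\end{Def}

\section{Brownian motions and transport estimates}\label{sec:brownian}

\begin{Def}
Let $t\in I$ and $\mu\in\mathcal P(X)$. A \emph{backward Brownian motion} with terminal law $\mu$ is a process $(B_s)_{0<s\le t}$ with continuous paths and $B_t\sim\mu$ which, run backward in time, is Markov with transition kernels $p_{r,s}$, $s<r\le t$.
\end{Def}

\begin{Prop}
For every $t$ and $\mu$ such a process exists, and its law $\mathbb P_\mu$ is unique.
\end{Prop}

\begin{proof}
The kernels and $\mu$ determine a consistent family of finite-dimensional distributions. Summing \eqref{gauss} over annuli of width $\sqrt{r-s}$ gives
\[
\int d_t(x,y)^4\,p_{r,s}(x,dy)\le C(r-s)^2\sum_{k\ge1}k^4e^{Ck-(k-1)^2/C}\le C'(r-s)^2 .
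\]
Kolmogorov's extension and continuity theorems now apply.
\end{proof}

\subsubsection*{Couplings of Brownian motions}

Consider the following $L^\infty$-transport estimate for Dirac masses:
\begin{equation}\label{Winf}
\begin{gathered}
\text{for all $s<t$ and $x,y\in X$, some coupling of $p_{t,s}(x,\cdot)$ and $p_{t,s}(y,\cdot)$}\\
\text{is concentrated on $\{(x',y'):d_s(x',y')\le d_t(x,y)\}$.}
\end{gathered}
\end{equation}

\begin{thm}\label{coupling}
Assume \eqref{Winf}. For every $t\in I$ and $\pi\in\mathcal P(X^2)$ there are backward Brownian motions $B^1,B^2$ with $(B^1_t,B^2_t)\sim\pi$ such that $s\mapsto d_s(B^1_s,B^2_s)$ is almost surely nondecreasing on $(0,t]$.
\end{thm}

\begin{proof}
For a fixed pair of times, consider the triples $(x,y,\gamma)$ in which $\gamma$ is a coupling as in \eqref{Winf}. They form a closed subset of $X^2\times\mathcal P(X^2)$, because the kernels are weakly continuous in the starting point. Its sections over $X^2$ are nonempty and compact. A Borel set with such sections admits a Borel selection \cite[Theorem 18.18]{kechris}. Thus the couplings in \eqref{Winf} can be chosen to form Markov kernels $q_{r,s}$, $s<r$, on $X^2$.

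Let $\mu,\nu$ be the marginals of $\pi$, and view $\mathbb P_\mu,\mathbb P_\nu$ as measures on the Polish space $\mathcal C((0,t],X)$. Their couplings with $(B^1_t,B^2_t)\sim\pi$ form a weakly compact set $\mathcal K$. For a finite set $J\subset(0,t]$ containing $t$, let $\mathcal K_J\subset\mathcal K$ consist of the couplings under which $s\mapsto d_s(B^1_s,B^2_s)$ is almost surely nondecreasing on $J$. This is a closed condition on pairs of paths, so $\mathcal K_J$ is closed.

To see that $\mathcal K_J\neq\emptyset$, start from $\pi$ and run a Markov chain backward through $J$ with the kernels $q_{r,s}$. Its components $Y^1,Y^2$ have the laws of $B|_J$ under $\mathbb P_\mu$ and $\mathbb P_\nu$. Given the chain, sample two paths independently from the conditional laws $\mathbb P_\mu(\,\cdot\mid B|_J=Y^1)$ and $\mathbb P_\nu(\,\cdot\mid B|_J=Y^2)$. Their joint law lies in $\mathcal K_J$.

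Since $\mathcal K_{J\cup J'}\subset\mathcal K_J\cap\mathcal K_{J'}$, compactness gives a coupling which lies in every $\mathcal K_J$. Under it, $d_s(B^1_s,B^2_s)$ is almost surely nondecreasing along rational times, and hence along all times by continuity.
\end{proof}

\section{Characterization of super-Ricci flows}\label{sec:char}

\subsection{Local Poincar\'e inequalities and gradient estimates}

In this subsection we assume \eqref{G}, and relations between functions are meant $m$-a.e. We shall often use an inequality between two quadratic forms in a function $v$, such as \eqref{G}. If $v$ ranges over a finite-dimensional space, one null set serves for all $v$: expand in a basis and use rational coefficients. We may therefore choose the coefficients of $v$ after fixing the point $x$. In particular, the Cauchy--Schwarz inequality for a nonnegative form holds pointwise a.e.

We first recall the local Poincar\'e inequalities \cite[Theorem 2.1]{KS2}, with their proof.

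\begin{lma}
Let $s<t$ and $h=t-s$. For $v\in\F\cap L^\infty$,
\begin{equation}\label{poincare}
2h\,\Gamma_t(P_{t,s}v)\le\Var_{t,s}(v)\le2h\,P_{t,s}(\Gamma_s(v)).
\end{equation}
For every $v\in L^\infty$ we have $P_{t,s}v\in\F$, and the first inequality holds. If $v\in\F\cap L^\infty$ and $\Gamma_s(v)\le M$, then for a.e.\ $x$
\begin{equation}\label{fourth}
\int\big(v(y)-P_{t,s}v(x)\big)^4\,p_{t,s}(x,dy)\le20M^2h^2 .
\end{equation}
\end{lma}

\begin{proof}
By \eqref{G}, the integrand in \eqref{cov} with $w=v$ lies between $\Gamma_t(P_{t,s}v)$ and $P_{t,s}(\Gamma_s(v))$. This gives \eqref{poincare}. Given $v\in L^\infty$, take $v_n\in\Lip_b(X)$ with $v_n\to v$ in $L^2$. The first inequality for $v_n-v_k$ shows that $P_{t,s}v_n$ converges in $\F$, so we may pass to the limit.

Finally put $\xi=v-P_{t,s}v(x)$. At $x$, the second inequality gives $P_{t,s}(\xi^2)\le2hM$ and $\Var_{t,s}(\xi^2)\le8hM\,P_{t,s}(\xi^2)\le16h^2M^2$. These two bounds imply \eqref{fourth}.
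\end{proof}

Now fix $\sigma,\tau,u,\varphi$ as in Theorem \ref{weighted}. The letter $C$ denotes constants which depend only on $T$, $\inf\varphi$, $\|\Gamma_\sigma(u)\|_\infty$ and $\|\Gamma_\sigma(\varphi)\|_\infty$. For $r\in[\sigma,\tau]$ write $w_r=P_{r,\sigma}w$ and
\[
U_r=\Gamma_r(u_r),\qquad \Phi_r=\Gamma_r(\varphi_r),\qquad Z_r=\Gamma_r(u_r,\varphi_r).
\]
By \eqref{G} these functions are bounded by $C$. All errors will be measured by
\[
\omega_{t,s}=P_{t,s}\Lambda_s-\Lambda_t,\qquad\text{where}\quad
\Lambda_r=-r+\sum_{w=u,\,\varphi,\,u+\varphi}\big(\Gamma_r(w_r)+\Gamma_r(w_r)^2\big).
\]
By its definition, $\omega$ is additive:
\begin{equation}\label{additive}
\omega_{t,s}=\omega_{t,r}+P_{t,r}\,\omega_{r,s}\qquad(\sigma\le s\le r\le t\le\tau).
\end{equation}

\begin{lma}
For $\sigma\le s\le t\le\tau$ and $A\in\{U,\Phi,Z\}$,
\begin{equation}\label{omega}
t-s\le\omega_{t,s}\le C,\qquad|P_{t,s}A_s-A_t|\le\omega_{t,s},\qquad\Var_{t,s}(A_s)\le\omega_{t,s}.
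\end{equation}
\end{lma}

\begin{proof}
Put $A^w_r=\Gamma_r(w_r)$. By \eqref{G}, $0\le A^w_t\le P_{t,s}A^w_s\le C$. Hence $P_{t,s}((A^w_s)^2)-(A^w_t)^2\ge\Var_{t,s}(A^w_s)$, and
\[
C\ge\omega_{t,s}\ge(t-s)+\sum_w\big(P_{t,s}A^w_s-A^w_t\big)+\sum_w\Var_{t,s}(A^w_s).
\]
Every term on the right is nonnegative. The claims follow because $U=A^u$, $\Phi=A^\varphi$ and $Z=\frac12(A^{u+\varphi}-A^u-A^\varphi)$.
\end{proof}

The next lemma provides the cancellation on which the proof rests. On a smooth space, both terms in it equal $2h\,\Gamma(u,\Gamma(u,\varphi))$ to leading order. We compare them without forming this second derivative.

\begin{lma}\label{cancel}
Let $\sigma\le s<t\le\tau$, $h=t-s$ and $V=\Cov_{t,s}(u_s,\varphi_s)$. Then
\[
\big|\Gamma_t(u_t,V)-\Cov_{t,s}(u_s,Z_s)\big|\le Ch^{1/4}\omega_{t,s}.
\]
\end{lma}

\begin{proof}
Write $\omega=\omega_{t,s}$ and let $r\in[s,t)$. By \eqref{poincare} the quadratic form
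\[
Q(\psi)=\Var_{t,r}(\psi)-2(t-r)\Gamma_t(P_{t,r}\psi),\qquad\psi\in L^\infty,
\]
satisfies $0\le Q(\psi)\le\Var_{t,r}(\psi)$. By \eqref{poincare}, \eqref{omega} and \eqref{additive},
\[
Q(u_r)\le2(t-r)(P_{t,r}U_r-U_t)\le2(t-r)\,\omega .
\]
The Cauchy--Schwarz inequality for $Q$ therefore gives, for all $\psi\in L^\infty$,
\begin{equation}\label{ibp}
\big|2(t-r)\Gamma_t(u_t,P_{t,r}\psi)-\Cov_{t,r}(u_r,\psi)\big|\le\sqrt{2(t-r)\,\omega\,\Var_{t,r}(\psi)} .
\end{equation}

Put $\psi_r=Z_r-P_{r,s}Z_s$. By \eqref{cov}, $V=2hP_{t,s}Z_s+2\int_s^tP_{t,r}\psi_r\,dr$. This is a Bochner integral in the separable space $\F$, since $\Gamma_t(P_{t,r}\psi_r)\le C/(t-r)$ by \eqref{poincare}. Hence
\begin{equation}\label{split}
\Gamma_t(u_t,V)=2h\,\Gamma_t(u_t,P_{t,s}Z_s)+2\int_s^t\Gamma_t(u_t,P_{t,r}\psi_r)\,dr .
\end{equation}
By \eqref{ibp} with $r=s$ and $\psi=Z_s$, and by \eqref{omega}, the first term on the right differs from $\Cov_{t,s}(u_s,Z_s)$ by at most $\sqrt{2h}\,\omega$.

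It remains to bound the integral. We have $|\psi_r|\le\omega_{r,s}\le C$ by \eqref{omega}, and so $P_{t,r}|\psi_r|\le\omega$ by \eqref{additive}. Thus $\Var_{t,r}(\psi_r)\le C\omega$. H\"older's inequality and \eqref{fourth} give
\[
|\Cov_{t,r}(u_r,\psi_r)|\le C\sqrt{t-r}\,\big(P_{t,r}|\psi_r|^{4/3}\big)^{3/4}\le C\sqrt{t-r}\;\omega^{3/4}.
\]
As $\omega\le C$, \eqref{ibp} now yields $|\Gamma_t(u_t,P_{t,r}\psi_r)|\le C(t-r)^{-1/2}\omega^{3/4}$. So the integral in \eqref{split} is bounded in absolute value by $Ch^{1/2}\omega^{3/4}$. This is at most $Ch^{1/4}\omega$, because $h\le\omega$.
\end{proof}

\begin{Prop}\label{step}
For $\sigma\le s<t\le\tau$,
\[
\frac{U_t}{\varphi_t}-P_{t,s}\Big(\frac{U_s}{\varphi_s}\Big)\le C(t-s)^{1/4}\omega_{t,s}.
\]
\end{Prop}

\begin{proof}
Let $h$ and $V$ be as in Lemma \ref{cancel}, and drop the indices $t,s$ from $P$, $\Var$, $\Cov$ and $\omega$. Fix $x$ outside a null set, and consider the numbers $a=u_t(x)$ and $b=\varphi_t(x)\ge\inf\varphi$. We apply \eqref{G} to
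\[
F=\xi-\frac{\xi\zeta}{2b},\qquad\text{where}\quad\xi=u_s-a,\quad\zeta=\varphi_s-b .
\]
On the one hand,
\[
PF=u_t-a-\frac{V+(u_t-a)(\varphi_t-b)}{2b}.
\]
Both factors of the last product vanish at $x$. By the Leibniz rule we have at $x$
\[
\Gamma_t(PF)=\Gamma_t\Big(u_t-\frac V{2b}\Big)\ge U_t-\frac{\Gamma_t(u_t,V)}b .
\]
On the other hand, the Leibniz rule gives $\Gamma_s(\xi\zeta)\le2\zeta^2U_s+2\xi^2\Phi_s$, and therefore
\[
\Gamma_s(F)\le U_s-\frac{\zeta U_s+\xi Z_s}b+\frac{\zeta^2U_s+\xi^2\Phi_s}{2b^2}.
\]
Insert both bounds into \eqref{G}, divide by $b$, and use the identity
\[
\frac1b-\frac\zeta{b^2}+\frac{\zeta^2}{b^3}=\frac1{\varphi_s}+\frac{\zeta^3}{b^3\varphi_s}.
\]
With all functions evaluated at $x$ from now on, we obtain
\begin{equation}\label{three}
\frac{U_t}{\varphi_t}-P\Big(\frac{U_s}{\varphi_s}\Big)\le
\frac{\Gamma_t(u_t,V)-P(\xi Z_s)}{b^2}
+\frac{P(\xi^2\Phi_s)-P(\zeta^2U_s)}{2b^3}
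+\frac{P(\zeta^3U_s/\varphi_s)}{b^3}.
\end{equation}

Since $P(\xi Z_s)=\Cov(u_s,Z_s)$, the first numerator is at most $Ch^{1/4}\omega$ by Lemma \ref{cancel}.

For the second numerator, \eqref{fourth} and \eqref{omega} show that $|\Cov(\xi^2,\Phi_s)|$ and $|\Cov(\zeta^2,U_s)|$ are at most $Ch\sqrt\omega$. Using both halves of \eqref{poincare}, and then \eqref{omega}, we find
\begin{align*}
P(\xi^2\Phi_s)-P(\zeta^2U_s)&\le\Var(u_s)\,P\Phi_s-\Var(\varphi_s)\,PU_s+Ch\sqrt\omega\\
&\le2h\,PU_s\,(P\Phi_s-\Phi_t)+Ch\sqrt\omega\ \le\ Ch^{1/2}\omega .
\end{align*}

By \eqref{fourth}, the third numerator is at most $CP(|\zeta|^3)\le Ch^{3/2}\le Ch^{1/2}\omega$. As $h\le T$, the claim follows from \eqref{three}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
Let $h=(\tau-\sigma)/n$ and $t_k=\sigma+kh$. Take Proposition \ref{step} on $[t_{k-1},t_k]$, apply $P_{\tau,t_k}$, and sum over $k=1,\dots,n$. Both sides telescope, which leaves
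\[
\frac{U_\tau}{\varphi_\tau}-P_{\tau,\sigma}\Big(\frac{U_\sigma}{\varphi_\sigma}\Big)\le Ch^{1/4}\omega_{\tau,\sigma}.
\]
Now let $n\to\infty$.
\end{proof}

\subsection{From $L^1$-gradient estimates to transport estimates}

We use Strassen's theorem \cite[Theorem 11]{strassen} in the following form. Two probability measures $\mu,\nu$ on a complete separable metric space $(X,d)$ have a coupling concentrated on $\{d\le\ell\}$ if $\mu(A)\le\nu(\{d(\cdot,A)\le\ell\})$ for every nonempty closed set $A$.

\begin{Prop}\label{duality}
Property i) of Theorem \ref{main} with $\alpha=1/2$ implies \eqref{Winf}.
\end{Prop}

\begin{proof}
Write $P=P_{t,s}$ and $\ell=d_t(x,y)$. Let $(\gamma_a)_{a\in[0,\ell]}$ be a unit speed $d_t$-geodesic from $x$ to $y$. Let $A$ be closed and nonempty, and let $\varepsilon>0$. Choose a smooth nonincreasing $\theta$ with $\theta=1$ on $(-\infty,0]$ and $\theta=0$ on $[\varepsilon,\infty)$, and put
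\[
v_a=\theta\big(d_s(\cdot,A)-a\big).
\]
Then $\lip_sv_a\le\partial_av_a$, and $\partial_av_a\in\mathcal C_b(X)$. By i) and \eqref{StoL}, $\lip_t(Pv_a)\le P(\partial_av_a)$ everywhere. The lower right derivative of the continuous function $a\mapsto Pv_a(\gamma_a)$ is at least
\[
P(\partial_av_a)(\gamma_a)-\lip_t(Pv_a)(\gamma_a)\ge0 .
\]
So this function is nondecreasing, and
\[
p_{t,s}(x,A)\le Pv_0(x)\le Pv_\ell(y)\le p_{t,s}\big(y,\{d_s(\cdot,A)\le\ell+\varepsilon\}\big).
\]
Let $\varepsilon\to0$ and apply Strassen's theorem.
\end{proof}

\subsection{Proof of the equivalence}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the family is a super-Ricci flow. Let $s<t$, $u\in\Lip_b(X)$, $g=\sqrt{\Gamma_s(u)}$ and $\varepsilon>0$. Choose uniformly bounded Lipschitz functions $\varphi_n\ge\varepsilon$ which converge a.e.\ to $g+\varepsilon$. Theorem \ref{weighted} and dominated convergence give
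\[
\Gamma_t(P_{t,s}u)\le P_{t,s}(g+\varepsilon)\,P_{t,s}\Big(\frac{g^2}{g+\varepsilon}\Big)\le(P_{t,s}g+\varepsilon)^2 .
\]
Letting $\varepsilon\to0$ proves i) for $\alpha=1/2$ and $u\in\Lip_b(X)$. This extends to $u\in\F$ by density, since $P_{t,s}$ is continuous on $L^2$ and, by \eqref{G}, on $\F$. Jensen's inequality gives the other values of $\alpha$.

Property i) implies \eqref{Winf} by Proposition \ref{duality}. Theorem \ref{coupling} then gives iii) and the last assertion of the theorem.

Property iii) implies \eqref{Winf}, by taking the law of $(B^1_s,B^2_s)$. So we may apply Theorem \ref{coupling} to any coupling $\pi$ of $\mu$ and $\nu$. For every $p\in[1,\infty]$ this gives
\[
W_{p,s}(\hat P_{t,s}\mu,\hat P_{t,s}\nu)\le\|d_s(B^1_s,B^2_s)\|_{L^p}\le\|d_t\|_{L^p(\pi)},
\]
and ii) follows by taking the infimum over $\pi$.

Finally, ii) with $p=2$ is \eqref{W2}, so it implies that the family is a super-Ricci flow.
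\end{proof}

\begin{remark*}
The equivalence behind Definition \ref{def:srf} is stated in \cite[Theorem 1.7]{KS} for compact $X$, and is used in \cite{Ko} in the present setting. If one takes \eqref{G} alone as the definition, that equivalence is not needed, because \eqref{Winf} implies i) by the easy half of Kuwada's duality. Indeed, for $u\in\Lip_b(X)$ put
\[
G_\rho(z)=\sup_{0<d_s(z,z')<\rho}\frac{|u(z)-u(z')|}{d_s(z,z')}.
\]
By \eqref{Winf}, $|P_{t,s}u(x)-P_{t,s}u(y)|\le d_t(x,y)\,P_{t,s}G_\rho(x)$ whenever $d_t(x,y)<\rho$. Letting $y\to x$ and then $\rho\to0$ gives $\lip_t(P_{t,s}u)\le P_{t,s}(\lip_su)$. For $u\in\F$, apply this to $u_n\in\Lip_b(X)$ with $u_n\to u$ and $\lip_su_n\to\sqrt{\Gamma_s(u)}$ in $L^2$. It follows that $P_{t,s}\sqrt{\Gamma_s(u)}$ is a relaxed gradient of $P_{t,s}u$, which gives i). Since ii) with $p=\infty$ contains \eqref{Winf}, and i) contains \eqref{G}, this closes the circle of implications.
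\end{remark*}

\begin{thebibliography}{99}

\bibitem{agscalc} L.~Ambrosio, N.~Gigli, G.~Savar\'e, Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below, \emph{Invent. Math.} 195 (2014), 289--391.

\bibitem{agsmet} L.~Ambrosio, N.~Gigli, G.~Savar\'e, Metric measure spaces with Riemannian Ricci curvature bounded from below, \emph{Duke Math. J.} 163 (2014), 1405--1490.

\bibitem{agsbe} L.~Ambrosio, N.~Gigli, G.~Savar\'e, Bakry--\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds, \emph{Ann. Probab.} 43 (2015), 339--404.

\bibitem{act} M.~Arnaudon, K.~A.~Coulibaly, A.~Thalmaier, Horizontal diffusion in $C^1$ path space, \emph{S\'eminaire de Probabilit\'es XLIII}, Lecture Notes in Math. 2006, Springer, 2011, 73--94.

\bibitem{bakry} D.~Bakry, Transformations de Riesz pour les semi-groupes sym\'etriques II, \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123, Springer, 1985, 145--174.

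\bibitem{BGLbook} D.~Bakry, I.~Gentil, M.~Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{BGL} D.~Bakry, I.~Gentil, M.~Ledoux, On Harnack inequalities and optimal transportation, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 14 (2015), 705--727.

\bibitem{kechris} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Ko} E.~Kopfer, Super-Ricci flows and improved gradient and transport estimates, arXiv:1704.04177.

\bibitem{KS} E.~Kopfer, K.-T.~Sturm, Heat flow on time-dependent metric measure spaces and super-Ricci flows, \emph{Comm. Pure Appl. Math.} 71 (2018); arXiv:1611.02570.

\bibitem{KS2} E.~Kopfer, K.-T.~Sturm, Functional inequalities for the heat flow on time-dependent metric measure spaces, \emph{J. London Math. Soc.} 104 (2021); arXiv:1907.06184.

\bibitem{kuwada} K.~Kuwada, Duality on gradient estimates and Wasserstein controls, \emph{J. Funct. Anal.} 258 (2010), 3758--3774.

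\bibitem{lierl} J.~Lierl, L.~Saloff-Coste, Parabolic Harnack inequality for time-dependent non-symmetric Dirichlet forms, arXiv:1205.6493.

\bibitem{mccann} R.~J.~McCann, P.~M.~Topping, Ricci flow, entropy and optimal transportation, \emph{Amer. J. Math.} 132 (2010), 711--730.

\bibitem{picerni} M.~Picerni, On the volume growth assumption in the Eulerian definition of RCD spaces, arXiv:2611.22383.

\bibitem{renesse} M.-K.~von Renesse, K.-T.~Sturm, Transport inequalities, gradient estimates, entropy, and Ricci curvature, \emph{Comm. Pure Appl. Math.} 58 (2005), 923--940.

\bibitem{savare} G.~Savar\'e, Self-improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow in RCD$(K,\infty)$ metric measure spaces, \emph{Discrete Contin. Dyn. Syst.} 34 (2014), 1641--1661.

\bibitem{strassen} V.~Strassen, The existence of probability measures with given marginals, \emph{Ann. Math. Statist.} 36 (1965), 423--439.

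\bibitem{sturm2006} K.-T.~Sturm, On the geometry of metric measure spaces II, \emph{Acta Math.} 196 (2006), 133--177.

\bibitem{sturmcoup} K.-T.~Sturm, Metric measure spaces with variable Ricci bounds and couplings of Brownian motions, in \emph{Festschrift Masatoshi Fukushima}, World Scientific, 2015, 553--575.

\bibitem{sturm2015} K.-T.~Sturm, Super-Ricci flows for metric measure spaces, \emph{J. Funct. Anal.} 275 (2018), 3504--3569.

\end{thebibliography}

\end{document}
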